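\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\overline{\operatorname{Reg}}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\para}[1]{\medskip\paragraph{\textbf{#1.}}}

\begin{document}

\title[Gradient-free learning with delayed rewards: a short proof]
{A Short Proof for Gradient-free Learning\\ in Games with Delayed Rewards}
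\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'eliou, Mertikopoulos and Zhou introduced a policy for agents who observe only their realized payoffs, and only after a possibly unbounded delay.
Their two main theorems say that the policy has no regret and that it converges almost surely to Nash equilibrium in diagonally strictly concave games.
We derive both from one elementary inequality.
The idea is to measure distances to a benchmark that is displaced by the gradient estimates the agent has not yet used.
The delayed estimate then cancels from the recursion, and what is left is the usual inequality for gradient ascent without delays.
The argument allows delays that differ between players and react to the course of play, and it removes the logarithmic factor from the regret bound.
\end{abstract}

\maketitle

%======================================================================
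\section{Introduction}
\label{sec:intro}

An advertiser who places a bid today may learn what it earned only weeks later.
By then she has placed many other bids, some of which have already paid off, and her competitors have reacted to all of them.
A learning rule for such a market must work with payoffs instead of gradients, and with information that comes late and out of order.

\para{Context}
H\'eliou, Mertikopoulos and Zhou \cite{HMZ20} proposed such a rule, called \emph{gradient-free online learning with delayed feedback} (GOLD).
It turns each reward into a gradient estimate, queues the estimates as they arrive, and spends one per round on a projected gradient step.
For delays of order $o(t^{\alpha})$ with $\alpha<1$, their theorems give regret $\tilde\bigoh(T^{3/4}+T^{2/3+\alpha/3})$ and almost sure convergence to Nash equilibrium under Rosen's concavity condition.

Their analysis examines each estimate in the round in which it is \emph{used}.
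One must then bound the age of the estimate, count the idle rounds, follow the gradient along the intervening iterates, and control three series with mixed time indices.
One must also show that an old random direction still behaves like fresh noise.
This last point is delicate.
The filtration displayed in \cite{HMZ20} already contains that direction, and the bias estimate there is written out only for delays common to all players.
When delays differ, one player's direction affects an opponent's reward, hence that opponent's next action, hence a later reward of the first player, which may arrive first.

\para{Our contributions}
We account for each estimate in the round in which it is \emph{generated}, and none of these steps is then needed.
Let $G_t$ be the sum of the estimates generated but not used before round $t$, and let $\gamma_t$ be the step-size.
Instead of comparing the iterate with a fixed action $x$, we compare it with $x-\gamma_tG_t$, pulled slightly into the interior of the action set.
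The iterate and this benchmark are pushed by the same delayed estimate, so it drops out of their difference.
The pull keeps the benchmark feasible, so the projection can only help.

The result is a template inequality (Lemma~\ref{lem:template}) in which every term refers to the current round.
The regret bound follows by telescoping, and convergence to equilibrium follows from one application of the supermartingale convergence theorem.
The only other inputs are a Taylor expansion and a count of the unused estimates, each proved in a few lines.
We use no result of \cite{HMZ20}.

The same argument covers adaptively chosen payoffs and adaptive, player-dependent delays.
As a supplement, we show that it yields convergence for the very tuning that gives the regret bound, a case that the convergence theorem of \cite{HMZ20} excludes.

\para{Related work}
Without delays, the regret analysis goes back to Zinkevich \cite{Zin03} and Flaxman, Kalai and McMahan \cite{FKM05}, and convergence to equilibrium to Bravo, Leslie and Mertikopoulos \cite{BLM18}.
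Our concluding supermartingale argument is the standard one of Robbins and Siegmund \cite{RS71}.

The closest later work on convergence is that of Huang and Hu \cite{HH23}, who combine the queue of \cite{HMZ20} with a different estimator.
They condition on the directions used so far, and assume that the delays are either bounded or common to all players.
Sharper regret bounds for other algorithms are due to Bistritz et al.\ \cite{BZC22}, Wan et al.\ \cite{WYSZ24}, and Ryabchenko, Attias and Roy \cite{RAR26}.
The last of these gives a reduction to undelayed learning, against an oblivious adversary, by reordering the rounds according to the arrival of feedback.
For time-averaged play in games with delays, see \cite{BZC22} and, with gradient feedback, Esposito et al.\ \cite{EJQ26}.

Correcting an iterate by its pending updates is a known idea.
It is the \emph{virtual iterate} of asynchronous optimization \cite{MPP17,SK19,MBEW22}, and a relative of the perturbed Lyapunov functions of stochastic approximation \cite{KY03}.
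Gao et al.\ \cite{GRRS25} point out that it does not carry over directly to projected or proximal steps, and they change the algorithm to dual averaging.
We keep the projected step and place the correction on the benchmark, where an interior ball can absorb it.
Interior balls are used in \cite{FKM05} to make room for exploration, and in \cite{Tan79} to control reflection at a convex boundary.
What we add is this combination and its application to GOLD.

%======================================================================
\section{The model}
\label{sec:model}

\subsection{The general framework}
\label{sec:framework}

An agent acts in a compact convex set $\X\subseteq\R^n$ that contains a closed Euclidean ball $\mathbb{B}_r(p)$ with $r>0$.
In round $t=1,2,\dotsc$ she plays $\hat X_t\in\X$ and earns $u_t(\hat X_t)$.
She is told this number, with its time stamp, in round $t+d_t$, where $d_t\geq0$ is an integer.

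\begin{assumption}
\label{asm:pay}
Each $u_t\colon\X\to\R$ is concave and differentiable.
There are constants $M,V_*,\beta>0$ such that $|u_t|\leq M$, $\norm{\nabla u_t}\leq V_*$, and $\nabla u_t$ is $\beta$-Lipschitz.
\end{assumption}

\begin{assumption}
\label{asm:delay}
There are constants $\bar d>0$ and $\alpha\in[0,1)$ such that $d_t\leq\bar d\,t^{\alpha}$ for all $t$.
\end{assumption}

The bound $M$ is not listed among the assumptions of \cite{HMZ20}, but it is used in the proofs there, and it is automatic in a game.
Assumption~\ref{asm:delay} covers their condition $d_t=o(t^{\alpha})$.%
\footnote{A negative $\alpha$ may be replaced by $0$ in both theorems below. For a random $\bar d$, see Appendix~\ref{app:scope}.}

The agent's randomness in round $t$ is a direction $Z_t$, uniform on the unit sphere of $\R^n$.
We work with a filtration $(\F_t)$ such that $Z_t$ is independent of $\F_t$, while the agent's starting point, the function $u_t$, and all $Z_s$ and $d_s$ with $s<t$ are $\F_t$-measurable.
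Thus $\F_t$ includes the rewards that are still in transit.
The function $u_t$ may depend on the past, and $d_t$ may also depend on the current action.

\subsection{Multi-agent considerations}
\label{sec:multi}

In a game, player $i\in\{1,\dotsc,N\}$ has an action set $\X^i\subseteq\R^{n^i}$ as above and a continuous payoff $u^i$ on $\X=\prod_i\X^i$.
We assume that $u^i$ is concave and differentiable in $x^i$, and that $V^i=\nabla_{x^i}u^i$ is Lipschitz on $\X$.
Each player has her own delays $d_t^i$, subject to Assumption~\ref{asm:delay}.

Here $\F_t$ is the history of all players before round $t$, and $Z_t^1,\dotsc,Z_t^N$ are independent of each other and of $\F_t$.
Each player is then an agent in the sense of Section~\ref{sec:framework}, with
\begin{equation}
\label{eq:view}
u_t^i=u^i(\,\cdot\,;\hat X_t^{-i})
\qquad\text{and filtration}\qquad
\F_t^i=\F_t\vee\sigma(Z_t^{-i}).
\end{equation}
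Note that $\F_t\subseteq\F_t^i\subseteq\F_{t+1}$.

\subsection{Regret and equilibrium}

The mean regret of a sequence $X_t\in\X$ is
\[
\Reg(T)=\max_{x\in\X}\E\sum_{t=1}^T\bigl[u_t(x)-u_t(X_t)\bigr].
\]
A profile $x_*$ is a \emph{Nash equilibrium} if $x_*^i$ maximizes $u^i(\,\cdot\,;x_*^{-i})$ for every $i$.
The game is \emph{diagonally strictly concave} if, for some weights $\lambda^i>0$,
\begin{equation}
\label{eq:DSC}
\tag{DSC}
\sum_i\lambda^i\ip{V^i(x')-V^i(x)}{x'^i-x^i}<0
\qquad\text{whenever }x'\neq x.
\end{equation}
Such a game has exactly one equilibrium $x_*$ \cite{Ros65}.
Adding the optimality conditions $\ip{V^i(x_*)}{x^i-x_*^i}\leq0$ to \eqref{eq:DSC} gives
\begin{equation}
\label{eq:h}
h(x):=\sum_i\lambda^i\ip{V^i(x)}{x_*^i-x^i}>0
\qquad\text{for all }x\neq x_*.
\end{equation}
The function $h$ is continuous, and $h(x_*)=0$.

%======================================================================
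\section{The GOLD algorithm}
\label{sec:algorithm}

We recall the policy of \cite{HMZ20} for one agent.
It maintains a pivot $X_t\in\X$, and uses a step-size $\gamma_t=\gamma/t^c$ and a sampling radius $\delta_t=\delta/t^b$, where $\gamma,\delta,b,c>0$.

\subsection{Delays}

The agent keeps a pool of the rounds whose reward has arrived but has not been used.
In round $t$ she first adds every $s$ with $s+d_s=t$.
If the pool is then nonempty, she removes its smallest element $q_t$; otherwise we put $q_t=\infty$.
The \emph{backlog}
\[
\U_t=\{1,\dotsc,t\}\setminus\{q_1,\dotsc,q_t\},\qquad \U_0=\varnothing,
\]
consists of the rounds whose reward is either in the pool or still in transit at the end of round $t$.

\subsection{Payoff-based gradient estimation}

The action played in round $t$ and the gradient estimate that it generates are
\[
\hat X_t=X_t+\delta_tW_t,\qquad
W_t=Z_t-\frac{X_t-p}{r},\qquad
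g_t=\frac{n}{\delta_t}\,u_t(\hat X_t)\,Z_t.
\]
We take $\delta\leq r$, so that $\hat X_t$ is feasible, being a convex combination of $X_t$ and $p+rZ_t$.%
\footnote{If $\delta>r$, finitely many actions may be infeasible. Assigning arbitrary bounded rewards to them changes only the constants below.}

\subsection{Learning with delayed, payoff-based feedback}

With $\Pi$ the Euclidean projection onto $\X$ and $g_\infty=0$, the update is
\begin{equation}
\label{eq:GOLD}
\tag{GOLD}
X_{t+1}=\Pi(X_t+\gamma_t\hat V_t),\qquad \hat V_t=g_{q_t}.
\end{equation}

%======================================================================
\section{Analysis and guarantees}
\label{sec:results}

\subsection{Statement and discussion of main results}

The following are Theorems 1 and 2 of \cite{HMZ20}, the first without its logarithmic factor.
Assumptions~\ref{asm:pay} and~\ref{asm:delay} are in force throughout.

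\begin{theorem}
\label{thm:regret}
Let $b=\min\{1/4,\,1/3-\alpha/3\}$ and $c=\max\{3/4,\,2/3+\alpha/3\}$.
Then \eqref{eq:GOLD} satisfies
\[
\Reg(T)=\bigoh\bigl(T^{3/4}+T^{2/3+\alpha/3}\bigr),
\]
both for the pivots $X_t$ and for the played actions $\hat X_t$.
\end{theorem}

\begin{theorem}
\label{thm:Nash}
Suppose that the game satisfies \eqref{eq:DSC} and that all players follow \eqref{eq:GOLD} with $c\leq1$ and
\begin{equation}
\label{eq:params}
2c-b>1+\alpha,\qquad b+c>1,\qquad 2c-2b>1.
\end{equation}
Then $\hat X_t\to x_*$ with probability $1$.
\end{theorem}

The condition $c\leq1$ is missing from the printed statement in \cite{HMZ20}.
It does appear in their plot of the admissible exponents, and their proof uses it in the form $\sum_t\gamma_t=\infty$.
Nothing is lost by stating it, because the conclusion fails in general for every $c>1$ (Appendix~\ref{app:scope}).

\subsection{Analysis and proofs}

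All constants, including those in $\bigoh(\cdot)$, are deterministic and independent of $t$ and of the benchmark action.
We need two elementary facts, proved in Appendix~\ref{app:aux}.

\begin{lemma}
\label{lem:estimate}
We have $\norm{g_t}\leq nM/\delta_t$ and $\E[g_t\mid\F_t]=\nabla u_t(X_t)+\bigoh(\delta_t)$.
\end{lemma}

\begin{lemma}
\label{lem:backlog}
We have $|\U_t|\leq\bar d\,t^{\alpha}$.
\end{lemma}

\para{Delay analysis}
Assume that $\alpha+b<c\leq1$; we check below that both theorems are in this range.
The sum of the unused estimates satisfies
\begin{equation}
\label{eq:G}
G_t:=\sum_{s\in\U_{t-1}}g_s,
\qquad
G_{t+1}=G_t+g_t-\hat V_t.
\end{equation}
By the two lemmas, $G_t$ has at most $\bar d\,t^\alpha$ terms, each of norm at most $nM/\delta_t$. Hence
\begin{equation}
\label{eq:eps}
\norm{\gamma_tG_t}\leq r\eps_t,
\qquad\text{where}\qquad
\eps_t:=\frac{\gamma\bar d\,nM}{r\delta}\,t^{\alpha+b-c}\downarrow0.
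\end{equation}
Given $x\in\X$, define the moving benchmark and the energy
\[
y_t=x+\eps_t(p-x)-\gamma_tG_t,
\qquad
D_t=\tfrac12\norm{X_t-y_t}^2.
\]
Both are determined by the rounds before $t$.
By \eqref{eq:eps} we have $y_t=x+\bigoh(\eps_t)$, so $D_t$ is bounded and equals $\frac12\norm{X_t-x}^2+\bigoh(\eps_t)$.
Finally, let
\[
\eta_t=t^{\alpha+b-c}+t^{-b}+t^{2b-c}.
\]
Its three terms will account for the delay, the bias and the variance.

\begin{lemma}[Template inequality]
\label{lem:template}
If $\alpha+b<c\leq1$, there is a constant $C$ such that, for all $x\in\X$ and $t\geq1$,
\begin{equation}
\label{eq:template}
D_{t+1}\leq D_t+\gamma_t\bigl[\ip{\nabla u_t(X_t)}{X_t-x}+\xi_t+C\eta_t\bigr],
\end{equation}
where $\xi_t=\ip{g_t-\E[g_t\mid\F_t]}{X_t-y_t}$ satisfies $\E[\xi_t\mid\F_t]=0$ and $|\xi_t|\leq Ct^b$.
\end{lemma}

\begin{proof}
The claims about $\xi_t$ follow from Lemma~\ref{lem:estimate}, since $X_t-y_t$ is bounded and $\F_t$-measurable.
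In each fixed round all terms of \eqref{eq:template} are bounded, so by enlarging $C$ we may assume that $t$ is large enough for $\eps_t\leq1$.
Then the benchmark is feasible, since by \eqref{eq:eps}
\[
y_t=(1-\eps_t)\,x+\eps_t\,(p-\gamma_tG_t/\eps_t)
\]
is a convex combination of $x$ and a point of $\mathbb{B}_r(p)$.
The same holds for $y_{t+1}$.

By \eqref{eq:G}, the benchmark moves according to
\[
y_{t+1}=y_t+\gamma_t(\hat V_t-g_t)+e_t,
\qquad
e_t=(\gamma_t-\gamma_{t+1})G_{t+1}-(\eps_t-\eps_{t+1})(p-x).
\]
Because $c\leq1$, the ratios $\gamma_t/\gamma_{t+1}$ and $\eps_t/\eps_{t+1}$ lie in $[1,1+1/t]$, and $1/t\leq\gamma_t/\gamma$.
With \eqref{eq:eps}, this gives $\norm{e_t}\leq(r+\diam\X)\,\eps_t/t=\bigoh(\gamma_t\eps_t)$.

The projection is nonexpansive and fixes $y_{t+1}$. Therefore
\[
\norm{X_{t+1}-y_{t+1}}
\leq\norm{X_t+\gamma_t\hat V_t-y_{t+1}}
=\norm{X_t-y_t+\gamma_tg_t-e_t},
\]
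and the delayed estimate $\hat V_t$ has cancelled.
The vectors $X_t-y_t$, $\gamma_tg_t$ and $e_t$ are bounded, so squaring yields
\[
D_{t+1}\leq D_t+\gamma_t\ip{g_t}{X_t-y_t}+\bigoh\bigl(\gamma_t^2/\delta_t^2+\gamma_t\eps_t\bigr).
\]
By Lemma~\ref{lem:estimate} and $y_t=x+\bigoh(\eps_t)$,
\[
\ip{g_t}{X_t-y_t}=\xi_t+\ip{\nabla u_t(X_t)}{X_t-x}+\bigoh(\delta_t+\eps_t).
\]
Since $\eps_t+\delta_t+\gamma_t/\delta_t^2=\bigoh(\eta_t)$, this proves \eqref{eq:template}.
\end{proof}

\para{Regret analysis}
We sum the template inequality over time.

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
The exponents satisfy $c=1-b$, $4b\leq1$ and $3b\leq1-\alpha$.
Thus $\alpha+b-c\leq-b<0$ and $2b-c\leq-b$, so Lemma~\ref{lem:template} applies with $\eta_t\leq3t^{-b}$.
For any $x\in\X$, concavity and \eqref{eq:template} give
\[
u_t(x)-u_t(X_t)\leq\frac{D_t-D_{t+1}}{\gamma_t}+\xi_t+3Ct^{-b}.
\]
Since $D_t\geq0$ and $1/\gamma_t$ increases, summation by parts bounds the sum of the first terms over $t\leq T$ by $\max_{t\leq T}D_t/\gamma_T=\bigoh(T^c)$.
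The terms $\xi_t$ have mean zero, and $\sum_{t\leq T}t^{-b}=\bigoh(T^c)$.
Hence $\Reg(T)=\bigoh(T^c)$.
Replacing $X_t$ by $\hat X_t$ costs $\bigoh(\sum_{t\leq T}\delta_t)$, which is again $\bigoh(T^c)$.
\end{proof}

\para{Game-theoretic analysis}
We now sum it over the players.

\begin{proof}[Proof of Theorem~\ref{thm:Nash}]
The first condition in \eqref{eq:params} and $c\leq1$ give $\alpha+b<c$.
Apply Lemma~\ref{lem:template} to each player $i$, in the setting \eqref{eq:view} and with benchmark $x_*^i$.
Put $E_t=\sum_i\lambda^iD_t^i$ and $\xi_t=\sum_i\lambda^i\xi_t^i$.
Then $E_t\geq0$ is bounded and $\F_t$-measurable, and
\begin{equation}
\label{eq:E}
E_t=\tfrac12\sum_i\lambda^i\norm{X_t^i-x_*^i}^2+\bigoh(t^{\alpha+b-c}).
\end{equation}
Moreover $\E[\xi_t\mid\F_t]=0$, because $\F_t\subseteq\F_t^i$ for every $i$.
Since $\nabla u_t^i(X_t^i)=V^i(X_t^i;\hat X_t^{-i})=V^i(X_t)+\bigoh(\delta_t)$, the weighted sum of the inequalities \eqref{eq:template} reads, with a new constant $C$,
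\begin{equation}
\label{eq:drift}
E_{t+1}\leq E_t+\gamma_t\bigl[-h(X_t)+\xi_t+C\eta_t\bigr].
\end{equation}

The three conditions \eqref{eq:params} say exactly that $\sum_t\gamma_t\eta_t<\infty$.
By \eqref{eq:h} and \eqref{eq:drift},
\[
S_t=E_t+\sum_{s<t}\gamma_sh(X_s)+C\sum_{s\geq t}\gamma_s\eta_s
\]
is then a nonnegative supermartingale, so it has a finite limit almost surely.
On that event the series $\sum_t\gamma_th(X_t)$ of nonnegative terms converges, and hence so does $E_t$.

As $\sum_t\gamma_t=\infty$, we have $\liminf_t h(X_t)=0$.
By \eqref{eq:h} and compactness, a subsequence of $X_t$ tends to $x_*$.
By \eqref{eq:E}, the limit of $E_t$ is therefore $0$, and so $X_t\to x_*$.
Finally, $\hat X_t=X_t+\bigoh(\delta_t)\to x_*$.
\end{proof}

%======================================================================
\section{Concluding remarks}

The proof uses only two properties of the queue: no estimate is used twice, and the agent does not idle while the pool is nonempty.
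Both theorems therefore hold for any nonanticipating order of service, including newest first, under which some rewards may never be used.
The delays matter only through the number of unused estimates.

We bounded $G_t$ by the triangle inequality, which ignores cancellation between the estimates.
It would be interesting to know how much a finer bound improves the regret of GOLD when the delays do not depend on the play.

%======================================================================
\appendix

\section{Auxiliary results}
\label{app:aux}

Lemma~\ref{lem:estimate} is the usual Taylor argument for one-point estimators, as in Spall \cite{Spa97}.
The bound of Lemma~\ref{lem:backlog} is stated in a footnote of \cite{HMZ20}.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
The norm bound is immediate.
Since $W_t$ is bounded and $\nabla u_t$ is Lipschitz,
\[
u_t(\hat X_t)=u_t(X_t)+\delta_t\ip{\nabla u_t(X_t)}{W_t}+\bigoh(\delta_t^2)
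=a_t+\delta_t\ip{\nabla u_t(X_t)}{Z_t}+\bigoh(\delta_t^2),
\]
where $a_t=u_t(X_t)-(\delta_t/r)\ip{\nabla u_t(X_t)}{X_t-p}$ is $\F_t$-measurable.
Multiply by $nZ_t/\delta_t$ and condition on $\F_t$, using $\E Z_t=0$ and $\E[Z_tZ_t^{\top}]=I/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backlog}]
We use induction, starting from $\U_0=\varnothing$.
If an estimate is used in round $t$, then one index enters the backlog and one leaves, so $|\U_t|=|\U_{t-1}|$.
Otherwise the pool is empty, and every $s\in\U_t$ is still in transit.
Then $s\leq t<s+d_s\leq s+\lfloor\bar d\,t^{\alpha}\rfloor$, which leaves at most $\lfloor\bar d\,t^{\alpha}\rfloor$ values of $s$.
\end{proof}

\section{Scope of the convergence theorem}
\label{app:scope}

Nothing in this appendix is needed for Theorems~\ref{thm:regret} and~\ref{thm:Nash}.

\para{Necessity of $c\leq1$}
Let $c>1$ and $2c-2b>1$.
Take one player with $u(x)=-(x-1)^2$ on $[-1,1]$, no delays, and $X_1=0$, so that $x_*=1$.
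By Lemma~\ref{lem:estimate}, $\sum_{s\leq t}\gamma_sg_s$ is the sum of a drift of size $\bigoh(\sum_s\gamma_s)$ and a martingale with second moment $\bigoh(\sum_s\gamma_s^2/\delta_s^2)$, with constants independent of $\gamma$.
Both series converge, and both tend to $0$ with $\gamma$.
For small $\gamma$, Doob's maximal inequality shows that all the partial sums lie in $[-1/2,1/2]$ with positive probability.
On that event the projection never acts, so $X_t\leq1/2$ for all $t$ and play does not converge to $x_*$.

\para{Random delay bounds}
Theorem~\ref{thm:Nash} remains true if we only know that $\sup_{i,t}d_t^i/t^{\alpha}<\infty$ almost surely.
For an integer $m\geq1$, run the policy with the same directions and the delays $\min\{d_t^i,\lfloor mt^{\alpha}\rfloor\}$.
This run is adapted to the same filtration, so it converges almost surely.
It coincides with the original run on the event $\{\sup_{i,t}d_t^i/t^{\alpha}\leq m\}$, and the union of these events has probability $1$.

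\para{A wider range of exponents}
The tuning of Theorem~\ref{thm:regret} has $b+c=1$, so it violates \eqref{eq:params}.
The next result includes it for every $\alpha<1$.

\begin{proposition}
The conclusion of Theorem~\ref{thm:Nash} holds whenever $b>0$ and $b+\max\{\alpha,b\}<c\leq1$.
\end{proposition}

\begin{proof}
Relations \eqref{eq:E} and \eqref{eq:drift} required only $\alpha+b<c\leq1$.
Now also $\eta_t\to0$, and we may take $C$ so large that $|\xi_t|\leq Ct^b$.
Fix $\rho>0$.
By \eqref{eq:h}, \eqref{eq:E} and compactness, there is a $\kappa>0$ such that, for all large $t$, $E_t>\rho$ implies $h(X_t)-C\eta_t\geq2\kappa$.
By \eqref{eq:drift}, we also have $E_{t+1}\leq E_t+\rho$ for all large $t$.

Hoeffding's lemma \cite{Hoe63} states that $\E e^{\theta\xi}\leq e^{\theta^2a^2/2}$ if $\E\xi=0$ and $|\xi|\leq a$.
Put $\theta_s=2\kappa s^{c-2b}/(\gamma C^2)$.
For $k\geq s$, the lemma gives $\E[e^{\theta_s\gamma_k\xi_k}\mid\F_k]\leq e^{\theta_s\gamma_k\kappa}$.
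Hence
\[
\exp\Bigl(\theta_s\sum_{k=s}^{t-1}\gamma_k(\xi_k-\kappa)\Bigr),\qquad t\geq s,
\]
is a nonnegative supermartingale that starts at $1$.
By the maximal inequality, it ever exceeds $e^{\theta_s\rho}$ with probability at most $e^{-\theta_s\rho}$.
These probabilities are summable in $s$, since $c>2b$.
By the Borel--Cantelli lemma, almost surely $\sum_{k=s}^{t-1}\gamma_k(\xi_k-\kappa)\leq\rho$ for all large $s$ and all $t\geq s$.

If $s$ is large and $E_k>\rho$ for $s\leq k<t$, then \eqref{eq:drift} gives
\[
E_t\leq E_s+\rho-\kappa\sum_{k=s}^{t-1}\gamma_k.
\]
Since $\sum_k\gamma_k=\infty$, every excursion of $E_t$ above $\rho$ ends.
A late excursion starts at a value $E_s\leq2\rho$, so it never exceeds $3\rho$.
Thus $\limsup_tE_t\leq3\rho$ almost surely.
Letting $\rho\to0$ along a sequence and using \eqref{eq:E} completes the proof.
\end{proof}

%======================================================================
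\end{document}
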